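\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{4mm}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\up}{\operatorname{up}}

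\begin{document}

\title{Size and Complexity of Standard Bases for Fractional Ideals of an Algebroid Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
key words: Algebroid Curves, Semirings of Values, Standard Bases, Complexity.
\end{center}

\begin{abstract}
We prove that, on an algebroid curve whose branches have multiplicities $e_1,\ldots,e_r$, a minimal Standard Basis for any fractional ideal has at most $\Phi=(e_1+1)\cdots(e_r+1)-1$ elements. The same number bounds the minimal generators of the semiring of values, and it is attained for every choice of multiplicities. We give an algorithm that finds a minimal Standard Basis from arbitrary generators, with no auxiliary data and in any characteristic. Up to a factor polynomial in the multiplicity, its cost is quadratic in $\Phi$ and quasi-linear in the conductor. Finally, an algorithm polynomial in the sizes of its input and output exists if and only if $\mathrm{P}=\mathrm{NP}$.
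\end{abstract}

\section{Introduction}

The orders of functions and of differentials along the branches of a curve singularity are among its basic discrete invariants. For plane branches, the analytic classification in \cite{HH2} rests on them.

For an irreducible curve, Hefez and Hernandes \cite{HH1} compute these sets of values by means of Standard Bases. In that case the size of a minimal basis is at most the multiplicity, because its values are pairwise incongruent modulo this number.

For reducible plane curves, Delgado \cite{De} describes the semigroup of values, and Pol \cite{Pol} computes the values of differentials when there are two branches. Carvalho and Hernandes show in \cite{CH1} that the values of the local ring $\cO$ of any algebroid curve form a finitely generated semiring $\Gamma$, whose minimal generators are its irreducible absolute points. Cotterill and Garay L\'opez \cite{CG} describe generators of $\Gamma$ through matroids for a class of curves that contains the unions of lines.

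The multiplicity also appears in the theory of good semigroups. Maugeri and Zito \cite{MZ} define an embedding dimension for good semigroups of $\N^2$ and bound it by $e_1+e_2$, but this invariant is not the number of generators of the semiring. The Ap\'ery set, which is infinite when $r\geq 2$, is divided into $e_1+\cdots+e_r$ levels in \cite{DGM} and \cite{GMM}.

To our knowledge, the most general algorithm for Standard Bases is that of Carvalho and Hernandes in \cite[Theorem 16]{CH2}, which treats any fractional ideal $\cI$ on a curve with $r$ branches. It requires a Standard Basis for $\cO$, a bound for the conductor, and generators of $\cI$ that include a Standard Basis $B_i$ for the submodule supported on each branch. The authors indicate how to obtain the $B_i$, in principle, from syzygies. A single reduction in their algorithm may take infinitely many steps, and no running time is given. The bound on the size of a basis that follows from their existence proof grows with the conductor.

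The purpose of this paper is to remove these requirements and to determine the size and the cost of a Standard Basis. Let $e_1,\ldots,e_r$ be the multiplicities of the branches and let $\delta$ be the delta invariant. We show that the largest possible size of a minimal Standard Basis is exactly
$$\Phi=\prod_{i=1}^r(e_i+1)-1.$$
We then compute such a basis, from a parameterization with $n$ coordinates and any $s$ generators of $\cI$, in
$$(n+s+\Phi^2)\,(\delta+1)\,\bigl(e_1+\cdots+e_r+\log(\delta+2)\bigr)^{O(1)}$$
field operations. For fixed $r$ this is polynomial, with exponent $O(r)$. Since a minimal basis may be much smaller than $\Phi$, one would like a running time polynomial in the input and the actual output. We prove that this is impossible unless $\mathrm P=\mathrm{NP}$, even when all the auxiliary data of \cite{CH2} are supplied. Under the Exponential Time Hypothesis, even an exponent $o(r)$ is impossible.

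Section 2 expresses Standard Bases in terms of absolute points. The bound and its sharpness are proved in Section 3, the algorithm is given in Section 4, and the lower bounds for the running time are in Section 5. Section 6 applies the results to K\"ahler differentials.

\section{Fractional Ideals and Absolute Points}

Let $\K$ be an algebraically closed field of any characteristic and put $I=\{1,\ldots,r\}$. We regard the local ring of a reduced algebroid curve as a subring of its normalization,
$$\cO=\K[[x_1,\ldots,x_n]]\subseteq\Ob=\bigoplus_{i\in I}\K[[t_i]],$$
where $x_1,\ldots,x_n$ generate the maximal ideal $\cM$. These elements are called a \emph{parameterization}. For $f\in\bigoplus_i\K((t_i))$, let $v_i(f)\in\Zb=\Z\cup\{\infty\}$ be the order of the component $f_i$, and let $v=(v_1,\ldots,v_r)$. The semiring of values is $\Gamma=v(\cO)$.

Vectors are compared coordinatewise. We write $\epsilon_1,\ldots,\epsilon_r$ for the canonical basis, $\underline 1=\sum\epsilon_i$, $|\alpha|=\sum\alpha_i$ and $I_\alpha=\{i;\ \alpha_i\neq\infty\}$. We put $t=(t_1,\ldots,t_r)$ and $t^\alpha=(t_1^{\alpha_1},\ldots,t_r^{\alpha_r})$. The symbol $t_i^a$ also denotes the element with $i$-th component $t_i^a$ and all other components zero.

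Let $e_i=\min v_i(\cM)$ and $e=(e_1,\ldots,e_r)$. A general linear combination $x$ of $x_1,\ldots,x_n$ has $v(x)=e$. We fix one and put $R=\K[[x]]$. The conductor $\sigma$ is the least vector such that $t^\sigma\Ob\subseteq\cO$. It is classical that $|\sigma|\leq2\delta$, where $\delta=\dim_\K\Ob/\cO$.

A \emph{fractional ideal} $\cI$ is a finitely generated $\cO$-submodule of $\bigoplus_i\K((t_i))$ containing a nonzero divisor. It is a free $R$-module of rank $|e|$. We put $E=v(\cI)$ and $m_i=\min v_i(\cI)$. A general linear combination of generators of $\cI$ has value $m=(m_1,\ldots,m_r)$, so
\begin{equation}\label{cond}
t^{m+\sigma}\Ob\subseteq\cI\subseteq t^m\Ob .
\end{equation}
For $\alpha\in(\mathbb Q\cup\{\infty\})^r$ with $\alpha_k\in\Z$ we set
$$E_k(\alpha)=\{\mu\in E;\ \mu\geq\alpha\ \text{and}\ \mu_k=\alpha_k\}.$$

The following notions are those of \cite{CH2}; see Remark 5 and Definitions 6 and 11 there.

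\begin{definition}
Let $G\subset\cM\setminus\{0\}$ and $H\subset\cI\setminus\{0\}$ be finite. A nonzero $f\in\cI$ has a {\rm reduction} modulo $(H,G)$ if $v(gh)\in E_k(v(f))$ for some $k\in I_{v(f)}$, some $h\in H$ and some (possibly empty) product $g$ of elements of $G$.

The set $G$ is a {\rm Standard Basis for} $\cO$ if all nonzero elements of $\cO$ have a reduction modulo $(\{1\},G)$. For such a $G$, the set $H$ is a {\rm Standard Basis for} $\cI$ if all nonzero elements of $\cI$ have a reduction modulo $(H,G)$. A Standard Basis is {\rm minimal} if none of its elements has a reduction modulo the others.
\end{definition}

\begin{definition}
A point $\lambda\in E$ with $I_\lambda\neq\emptyset$ is {\rm absolute} if $E_k(\lambda)=\{\lambda\}$ for all $k\in I_\lambda$. An absolute point is an {\rm Ap\'ery point} if $\lambda-e\notin E$, and it is {\rm irreducible} if $\lambda\notin v(\cM)+E$. The sets of these points are denoted by $\Ap(\cI)$ and $\Irr(\cI)$.
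\end{definition}

Since $e\in v(\cM)$, we have $\Irr(\cI)\subseteq\Ap(\cI)$.

\begin{lemma}\label{abs}
{\rm (a)} If $E_k(\lambda)=\{\lambda\}$ for one $k\in I_\lambda$, then $\lambda$ is absolute.

\noindent{\rm (b)} Every nonempty set $E_k(\alpha)$ contains an absolute point.

\noindent{\rm (c)} If $\lambda$ is absolute, $k\in I_\lambda$, $j\in\N$ and $E_k(\lambda-je)\neq\emptyset$, then $\lambda-je$ is an absolute point of $E$. For the largest such $j$, it is an Ap\'ery point.
\end{lemma}

\pf (a) Let $\lambda=v(f)$ and suppose that $v(g)\in E_i(\lambda)\setminus\{\lambda\}$. Then $v_k(g)>\lambda_k$. For a suitable $c\in\K$ we get $v(f-cg)\in E_k(\lambda)$ and $v_i(f-cg)>\lambda_i$, a contradiction.

(b) For each $i\neq k$ in turn, replace $\alpha_i$ by the largest element of $\Zb$ for which $E_k(\alpha)$ remains nonempty. This element exists: by (\ref{cond}), if some $\alpha_i\geq m_i+\sigma_i$ is allowed, then so is $\infty$. At the end $E_k(\alpha)=\{\alpha\}$, and (a) applies.

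(c) If $\mu\in E_k(\lambda-je)$, then $\mu+je\in E_k(\lambda)=\{\lambda\}$. Hence $E_k(\lambda-je)=\{\lambda-je\}$, and both assertions follow. \cqd

The next characterization is essentially contained in \cite{CH1} and \cite{CH2}. We include the short proof.

\begin{proposition}\label{char}
$G$ is a Standard Basis for $\cO$ if and only if $v(G)\supseteq\Irr(\cM)$, and $H$ is a Standard Basis for $\cI$ if and only if $v(H)\supseteq\Irr(\cI)$. The basis is minimal exactly when $v$ maps it bijectively onto the corresponding set.
\end{proposition}

\pf Let $\lambda=\gamma+\mu$ be absolute, with $\gamma\in v(\cM)$ and $\mu\in E$, and let $k\in I_\lambda$. By Lemma \ref{abs}(b) we can raise $\gamma$ and $\mu$ to absolute points without changing their $k$-th coordinates. The new sum lies in $E_k(\lambda)$, so it is still $\lambda$. By induction on $\lambda_k$, first for $\cM$ and then for $\cI$, every absolute point of $E$ is the sum of one point of $\Irr(\cI)$ and finitely many points of $\Irr(\cM)$. Together with Lemma \ref{abs}(b), this shows that the conditions are sufficient.

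Conversely, if $v(f)\in\Irr(\cI)$, a reduction of $f$ gives $v(gh)=v(f)$. So $g$ is the empty product and $v(h)=v(f)$. Likewise, if $v(f)\in\Irr(\cM)$, a reduction modulo $(\{1\},G)$ uses a single element of $G$, of value $v(f)$. This proves necessity, and it shows that an element with irreducible value can be reduced only by one of the same value. The assertion on minimality follows. \cqd

Thus $\Irr(\cM)$ is the minimal set of generators of the semiring $\Gamma$, and $\Irr(\cI)$ is that of the $\Gamma$-semimodule $E$ (see \cite{CH1} and \cite{CH2}). Every result below on fractional ideals applies to the ring $\cO$ by taking $\cI=\cM$.

\section{The Size of a Standard Basis}

We attach to each Ap\'ery point a vector in the box $\prod_{i}\{0,\ldots,e_i\}$ and show that this vector determines the point. It may be thought of as a slope of the Hilbert function of $\cI$, averaged in the direction $e$. This point of view is close to that of El Maazouz \cite{EM}, who describes the valuations of a lattice of rank $r$ over a local field by a tropical polynomial with $2^r$ terms.

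For $\alpha\in\Zb^r$ and $i\in I_\alpha$ put
$$D_i(\alpha)=\Bigl\{a\in\Z;\ E_i\Bigl(\alpha+\frac{a-\alpha_i}{e_i}\,e\Bigr)\neq\emptyset\Bigr\}.$$
Since $E+e\subseteq E$, we have $D_i(\alpha)+e_i\subseteq D_i(\alpha)$.

\begin{definition}
For $i\in I_\alpha$, let $\tau_i(\alpha)$ be the number of classes modulo $e_i$ that contain an element $a\leq\alpha_i$ of $D_i(\alpha)$. For $i\notin I_\alpha$, let $\tau_i(\alpha)=0$. We call $\tau(\alpha)=(\tau_1(\alpha),\ldots,\tau_r(\alpha))$ the {\rm type} of $\alpha$.
\end{definition}

\begin{lemma}\label{key}
Let $\lambda$ be an Ap\'ery point and let $\alpha\in\Zb^r$ satisfy $I_\alpha=I_\lambda$.

\noindent{\rm (a)} If $\alpha\leq\lambda$ and $\alpha_i=\lambda_i<\infty$, then $\tau_i(\alpha)\geq\tau_i(\lambda)$.

\noindent{\rm (b)} If $\tau(\alpha)\geq\tau(\lambda)$, then $\alpha\geq\lambda$.
\end{lemma}

\pf In (a) we have $D_i(\lambda)\subseteq D_i(\alpha)$ directly from the definition.

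For (b), suppose that $\alpha\not\geq\lambda$. Choose $i\in I_\lambda$ for which $\theta=(\lambda_i-\alpha_i)/e_i$ is largest. Then $\theta>0$ and $\alpha\geq\lambda-\theta e$. For every $a\in\Z$ this gives
$$\alpha+\frac{a-\alpha_i}{e_i}\,e\ \geq\ \lambda+\frac{a-\lambda_i}{e_i}\,e,$$
and both sides have $i$-th coordinate $a$. Hence $D_i(\alpha)\subseteq D_i(\lambda)$, and each class counted by $\tau_i(\alpha)$ contains an element of $D_i(\lambda)$ smaller than $\lambda_i$.

The class of $\lambda_i$ contains no such element. Otherwise $\lambda_i-e_i\in D_i(\lambda)$, that is, $E_i(\lambda-e)\neq\emptyset$, and Lemma \ref{abs}(c) would give $\lambda-e\in E$. But this class is counted by $\tau_i(\lambda)$, since $\lambda_i\in D_i(\lambda)$. Therefore $\tau_i(\alpha)<\tau_i(\lambda)$. \cqd

\begin{theorem}\label{bound}
Every fractional ideal has at most $\Phi=\prod_{i\in I}(e_i+1)-1$ Ap\'ery points. In particular, a minimal Standard Basis for $\cI$ or for $\cO$ has at most $\Phi$ elements.
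\end{theorem}

\pf For an Ap\'ery point $\lambda$ we have $1\leq\tau_i(\lambda)\leq e_i$ if $i\in I_\lambda$, and $\tau_i(\lambda)=0$ otherwise. So $\tau(\lambda)$ is a nonzero vector of $\prod_i\{0,\ldots,e_i\}$, and it determines $I_\lambda$. By Lemma \ref{key}(b), applied in both directions, two Ap\'ery points of the same type are equal. \cqd

\begin{remark}
This argument uses only the definition of an absolute point and the inclusion $E+e\subseteq E$. It therefore applies to good semigroups that do not come from curves. For instance, a local good semigroup of $\N^2$ has at most $e_1e_2+e_1+e_2$ irreducible absolute elements in the sense of \cite{MZ}.
\end{remark}

\begin{proposition}\label{sharp}
For all positive integers $e_1,\ldots,e_r$ there exist, with branches of these multiplicities:

\noindent{\rm (a)} a curve whose semiring of values has exactly $\Phi$ minimal generators;

\noindent{\rm (b)} a plane curve with a fractional ideal whose minimal Standard Bases have $\Phi$ elements.
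\end{proposition}

\pf Take distinct $a_1,\ldots,a_r\in\K$ and put $x=t^e$ and $y=x\cdot(a_1+t_1,\ldots,a_r+t_r)$. Then $B=\K[[x,y]]$ is the ring of a plane curve with branches $f_i=(Y-a_iX)^{e_i}-X^{e_i+1}$. We first exhibit $\Phi$ Ap\'ery points of $E=v(B)$.

Let $F\in\K[[X,Y]]$ have order $d$, and let $n_i$ be the multiplicity of $Y-a_iX$ in its initial form. On the branch $i$ the initial form has value $de_i+n_i$, and the remaining terms have value at least $(d+1)e_i$. Hence
\begin{equation}\label{init}
v_i(F)=de_i+n_i\quad\text{whenever } n_i<e_i .
\end{equation}
For $\kappa\in\N^r$ with $\kappa\leq e$ and $\kappa\neq e$, let $\lambda=\lambda^\kappa$ be the value of
$$\prod_{\kappa_i<e_i}(Y-a_iX)^{\kappa_i}\prod_{\kappa_i=e_i}f_i .$$
Thus $\lambda_i=|\kappa|e_i+\kappa_i$ if $\kappa_i<e_i$, and $\lambda_i=\infty$ otherwise. These $\Phi$ points are distinct.

Suppose that $v(F)\in E_k(\lambda)$ with $k\in I_\lambda$. From $de_k\leq\lambda_k<(|\kappa|+1)e_k$ we get $d\leq|\kappa|$. Then (\ref{init}) forces $n_i\geq\kappa_i$ for all $i$. So the initial form of $F$ is a constant multiple of $\prod_i(Y-a_iX)^{\kappa_i}$, and (\ref{init}) gives $v(F)=\lambda$. Hence $\lambda$ is absolute. Moreover such an $F$ is not divisible by $X$, so $\lambda-e\notin E$.

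(a) Take $\cO=\K+xB$. The points $e+\lambda^\kappa$ are Ap\'ery points of $\cM=xB$. They are irreducible, because $v(\cM)+v(\cM)\subseteq e+v(\cM)$.

(b) Take $\cO=\K[[x,x^{|e|}y]]$ and $\cI=B$. Suppose that $\lambda=\lambda^\kappa$ equals $v(g)+\mu$ with $g\in\cM$ and $\mu\in E$. Write $g=u(x)+x^{|e|}yg'$ with $g'\in\cO$. For $k\in I_\lambda$ we have $v_k(g)\leq\lambda_k<|e|e_k$, so $u$ has order $j$ with $1\leq j<|e|$. Then $v(g)=je$ and $\lambda-e\in E$, a contradiction. \cqd

\section{Computing a Minimal Standard Basis}

The input consists of a parameterization $x_1,\ldots,x_n$ and generators $h_1,\ldots,h_s$ of $\cI$, whose coefficients are requested one at a time. The vectors $e$ and $m$ are read from the first nonzero coefficients, and we regard them as known. Multiplying $\cI$ by $t^{-m}$, we assume in this section that $m=0$.

We count requests of coefficients, arithmetic operations and zero tests in $\K$, and bit operations on exponents. We suppose that $r^2+1$ distinct elements of $\K$ are available. Put
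$$\ell=|\sigma|+2\leq2\delta+2 .$$
This number is not given to the algorithm. The notation $O^*(\cdot)$ omits a factor bounded by a fixed polynomial in $|e|$ and $\log\ell$.

The algorithm uses the series only through \emph{tests}, that is, questions of the form ``is $E_k(\alpha)$ nonempty?''. To answer them we use a result of Kinoshita and Li \cite[Theorems 1 and 6]{KL}. It states that, for polynomials $u,g$ of degree less than $N$ and a linear form $w$ on such polynomials, one can compute $u(g)\bmod t^N$ and all the values $w(g^q\bmod t^N)$, $0\leq q<N$, in $N(\log N)^{O(1)}$ operations.

\begin{lemma}\label{test}
A precomputation of $O^*((n+s)\ell)$ operations finds an integer $p\leq2\ell$ such that $t^{pe}\Ob\subseteq\cI$. After it, each test costs $O^*(\ell)$ operations. If the answer is positive, the test also provides $f\in\cI$ with polynomial components and $v(f)\in E_k(\alpha)$.
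\end{lemma}

\pf Choose $j(i)$ with $v_i(x_{j(i)})=e_i$. The coefficient of $t_k^{e_k}$ in $\sum_ic^ix_{j(i)}$ is a nonzero polynomial in $c$ of degree at most $r$. So one of $r^2+1$ values of $c$ gives an element $x$ with $v(x)=e$.

We first introduce coordinates over $R$. Let $\xi_i=t_i^{e_i}u_i$ be the $i$-th component of $x$. For $f\in\Ob$ and $0\leq j<e_i$ define
$$\psi_{ij}(f)=\sum_{q\geq0}\operatorname{Res}\bigl(t_i^{\,e_i-1-j}f_i\,\xi_i^{-q-1}\bigr)\,x^q\in R,$$
where Res is the coefficient of $t_i^{-1}$. These maps are continuous and satisfy $\psi_{ij}(xf)=x\psi_{ij}(f)$, so they are $R$-linear. The coefficient of $x^q$ in $\psi_{ij}(f)$ involves only the coefficients of $f_i$ of degree at most $qe_i+j$, and the last of them occurs with a nonzero factor. By this triangularity, $\psi=(\psi_{ij})$ is an isomorphism $\Ob\to R^{|e|}$, and for $\alpha\in\N^r$
$$\psi(t^\alpha\Ob)=\bigoplus_{i,j}x^{\lceil(\alpha_i-j)/e_i\rceil}R .$$
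For $q<p$, the coefficient of $x^q$ in $\psi_{ij}(f)$ is the coefficient of $t_i^{(p-1)e_i+j}$ in $f_iu_i^{-p}\xi_i^{\,p-1-q}$. By \cite{KL} and fast multiplication and inversion of series, $\psi(f)\bmod x^p$ costs $O^*(\ell)$ operations when $p\leq2\ell$.

Over $R/x^pR$ we use Gaussian elimination, always taking as pivot a remaining entry of least order. This solves linear systems. Applied to a list of $N$ vectors of length $|e|$, it also selects at most $|e|$ of them (the pivot rows) that generate the same module, in $O^*(N\ell)$ operations.

For $p=1,2,4,\ldots$ we compute $R$-generators of the image of $\cI$ in $\Ob/x^p\Ob$ as follows. Select generators among $h_1,\ldots,h_s$. Then repeat $|e|$ times the step of adjoining their products with $x_1,\ldots,x_n$ and selecting again. Since $\cO/x\cO$ has length $|e|$, we have $\cM^{|e|}\cI\subseteq x\cI$, and by Nakayama's lemma the result generates the whole image. We stop when the image contains $x^{p-1}\Ob/x^p\Ob$. Again by Nakayama's lemma, this implies $x^{p-1}\Ob\subseteq\cI$. By (\ref{cond}) we stop with $p\leq2\ell$.

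Now consider a test. If $\alpha_k<0$ the answer is negative, and if $\alpha_k\geq pe_k$ we take $f=t_k^{\alpha_k}$. Otherwise replace each $\alpha_i$ by $\min\{\max\{\lceil\alpha_i\rceil,0\},pe_i\}$. This does not change the answer, because truncation modulo $t^{pe}\Ob$ preserves $\cI$. Now $E_k(\alpha)\neq\emptyset$ if and only if
$$t_k^{\alpha_k}\in\cI+t^{\alpha+\epsilon_k}\Ob .$$
Through $\psi$, this is a linear system over $R/x^pR$ with $|e|$ equations and at most $2|e|$ unknowns. A solution expresses $f$ as an $R$-combination of the selected generators. We evaluate it by \cite{KL} and truncate it modulo $t^{pe}\Ob$. The truncated element satisfies the conditions imposed by the original $\alpha$. \cqd

Suppose that $E_k(\alpha)\neq\emptyset$. The procedures in Lemma \ref{abs}(b) and (c) produce an Ap\'ery point $\lambda$ such that $\lambda+je\in E_k(\alpha)$ for some $j\in\N$. We denote this point by $\up(\alpha,k)$.

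\begin{definition}
Let $\beta\in\Zb^r$ with $\beta\geq0$. For each $i\in I_\beta$ and each class modulo $e_i$, let $a\geq\beta_i$ be the least integer of that class such that $E_i(\alpha)\neq\emptyset$, where
$$\alpha=(\infty,\ldots,\infty,a,\beta_{i+1},\ldots,\beta_r).$$
We denote by $P(\beta)$ the set of the points $\up(\alpha,i)$ obtained in this way.
\end{definition}

The integers $a$ exist by (\ref{cond}), and $P(\beta)$ consists of at most $|e|$ Ap\'ery points. Put $\cI(\beta)=\{f\in\cI;\ v(f)\geq\beta\}$. For a finite set $H\subset\cI$, let $\langle H\rangle_\beta$ be the $R$-module generated by the elements $x^jh$ that lie in $\cI(\beta)$, with $j\in\N$ and $h\in H$.

\begin{lemma}\label{span}
If $P(\beta)\subseteq v(H)$, then $\langle H\rangle_\beta=\cI(\beta)$.
\end{lemma}

\pf Let $f\in\cI(\beta)$ have its first $i-1$ components zero and $f_i\neq0$. Let $a$ be the integer chosen for $i$ and the class of $v_i(f)$, so that $a\leq v_i(f)$. By hypothesis there is $g\in\langle H\rangle_\beta$ with its first $i-1$ components zero and $v_i(g)=a$. Subtracting a suitable $cx^jg$ from $f$ increases $v_i(f)$, keeps the first $i-1$ components zero, and leaves us in $\cI(\beta)$.

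We repeat this step, using one fixed $g$ for each class. The coefficients of these $e_i$ elements converge in $R$. So, modulo $\langle H\rangle_\beta$, we can make the $i$-th component zero too. Doing this for $i=1,\ldots,r$ proves the lemma. \cqd

The loop of the following algorithm is modelled on the $S_k$-processes of \cite{CH2} and on the enumeration of the circuits of a matroid by elimination (see \cite{KBEGM}). Here only powers of $x$ serve as multipliers, and the reductions are replaced by the sets $P(\beta)$. We write $\lambda\ominus\mu$ for the vector with coordinates $\lambda_i-\mu_i$ for $i\in I_\mu$ and $0$ for $i\notin I_\mu$. The sets $\Gamma_k(\alpha)$ are the sets $E_k(\alpha)$ of the fractional ideal $\cO$.

\begin{theorem}\label{main}
From any parameterization of the curve and any $s$ generators of $\cI$, Algorithm 1 computes a minimal Standard Basis for $\cI$ in
$$O^*\bigl((n+s+A^2)\,\ell\bigr)$$
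operations, where $A=\sharp\Ap(\cI)\leq\Phi$. For $\cI=\cM$ it computes a minimal Standard Basis for $\cO$.
\end{theorem}

\begin{center}
\textbf{ALGORITHM 1.} Minimal Standard Basis for $\cI$
\vspace{0.3cm}

\begin{tabular}{|l|}
\hline
\textbf{input}: $x_1,\ldots,x_n$ and $h_1,\ldots,h_s$;\\
\textbf{define}: $\cA:=P(0)$;\\
\textbf{while} there is an untreated triple $(\lambda,\mu,k)$ with $\lambda\neq\mu$ in $\cA$,\\
\hspace{12mm} $k\in I_\lambda\cap I_\mu$ and $j:=(\lambda_k-\mu_k)/e_k\in\N$ \textbf{do}\\
\hspace{9mm} $\cA:=\cA\cup P(\inf\{\lambda,\mu+je\}+\epsilon_k)$;\\
\textbf{for} $\lambda\in\cA$, with $k:=\min I_\lambda$, \textbf{do}\\
\hspace{9mm} mark $\lambda$ if $\Gamma_k(\lambda\ominus\mu)\neq\emptyset$ for some $\mu\in\cA$ with $\mu_k<\lambda_k$;\\
\textbf{output}: one element of value $\lambda$ for each unmarked $\lambda\in\cA$.\\
\hline
\end{tabular}
\end{center}
\vspace{2mm}

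\pf At all times $\cA\subseteq\Ap(\cI)$, so the loop treats at most $rA^2$ triples. Let $H\subset\cI$ contain exactly one element of each value in the final set $\cA$. We claim that
\begin{equation}\label{claim}
\langle H\rangle_\alpha=\cI(\alpha)\quad\text{for all }\alpha\in\N^r .
\end{equation}
For $\alpha=0$ this is Lemma \ref{span}. Assume it for $\alpha$, and let $f\in\cI(\alpha+\epsilon_k)$. Modulo $\langle H\rangle_{\alpha+\epsilon_k}$, the element $f$ is a $\K$-combination of those $x^ah$ whose values lie in $E_k(\alpha)$. In this combination the coefficient of $t_k^{\alpha_k}$ vanishes. So it is a $\K$-combination of differences
$$x^ah-cx^{a+j}h'=x^a(h-cx^jh'),\qquad j\in\N,\quad h\neq h',$$
in which both terms have values in $E_k(\alpha)$ and their coefficients of $t_k^{\alpha_k}$ cancel.

Put $\beta=\inf\{v(h),v(h')+je\}+\epsilon_k$. The triple $(v(h),v(h'),k)$ has been treated, so Lemma \ref{span} gives $h-cx^jh'\in\cI(\beta)=\langle H\rangle_\beta$. Since $\beta+ae\geq\alpha+\epsilon_k$, we have $x^a\langle H\rangle_\beta\subseteq\langle H\rangle_{\alpha+\epsilon_k}$. This proves (\ref{claim}).

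Let $\lambda\in\Ap(\cI)$ and $k\in I_\lambda$. Let $\alpha$ be obtained from $\lambda$ by replacing its infinite coordinates by a large integer. By (\ref{claim}), some $x^jh$ has its value in $E_k(\alpha)$. Only finitely many $x^jh$ satisfy $v_k(x^jh)=\lambda_k$, so one of them serves for arbitrarily large choices of the integer. Its value lies in $E_k(\lambda)=\{\lambda\}$, and $j=0$ because $\lambda-e\notin E$. Hence $\cA=\Ap(\cI)$.

Suppose that $\lambda$ is marked because of $\gamma\in\Gamma_k(\lambda\ominus\mu)$. Then $\gamma_k>0$ and $\gamma+\mu\in E_k(\lambda)=\{\lambda\}$, so $\lambda$ is not irreducible. Conversely, let $\lambda=\gamma+\nu$ with $\gamma\in v(\cM)$ and $\nu\in E$. Take $\mu\in\cA$ and $j\in\N$ with $\mu+je\in E_k(\nu)$. Then $\mu_k<\lambda_k$ and $\gamma+je\in\Gamma_k(\lambda\ominus\mu)$, so $\lambda$ is marked. Thus the unmarked points form $\Irr(\cI)$. The test for $E_k(\lambda)$ provides an element of value $\lambda$, and by Proposition \ref{char} the output is a minimal Standard Basis.

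For the cost, we apply Lemma \ref{test} to $\cI$ and to $\cO$. An Ap\'ery point satisfies
\begin{equation}\label{box}
\lambda_i<(p+1)e_i\quad\text{for all } i\in I_\lambda,
\end{equation}
since otherwise $v(t_i^{\lambda_i-e_i})\in E_i(\lambda-e)$. So all finite coordinates that occur are $O^*(\ell)$. Each search for a least or a largest integer, in the definitions of $P(\beta)$ and of $\up$, concerns a monotone condition and can be done by bisection. Therefore each set $P(\beta)$ requires $O^*(1)$ tests, and the whole algorithm requires $O^*(A^2)$ tests. \cqd

The dependence on $\ell$ is optimal up to logarithmic factors. Indeed, for the branch $(t^2,t^{2q+1})$ any algorithm must read the first $q$ coefficients of odd degree of the second coordinate.

If minimality is not required, the dependence on $\Phi$ can be made linear, as Proposition \ref{sharp} shows to be necessary. We use an ascending procedure of the kind familiar in discrete convex analysis (see \cite{Mu}).

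\begin{proposition}\label{walk}
A Standard Basis for $\cI$ with set of values $\Ap(\cI)$ can be computed in $O^*((n+s)\ell+\Phi\,\ell^2)$ operations.
\end{proposition}

\pf Let $c$ be a nonzero vector of $\prod_i\{0,\ldots,e_i\}$. Start with $\alpha_i=0$ if $c_i>0$, and $\alpha_i=\infty$ otherwise. While some $i$ satisfies $\tau_i(\alpha)<c_i$ and $\alpha_i<(p+1)e_i$, increase $\alpha_i$ by one. Keep the final $\alpha$ if it is an Ap\'ery point. For $k\in I_\alpha$, this means that $E_k(\alpha)$ is nonempty, while $E_k(\alpha-e)$ and all $E_k(\alpha+\epsilon_i)$ with $i\in I_\alpha\setminus\{k\}$ are empty.

Suppose that there is an Ap\'ery point $\lambda$ of type $c$. By Lemma \ref{key}(a), the inequality $\alpha\leq\lambda$ is preserved at each step. By Lemma \ref{key}(b) and (\ref{box}), the procedure does not stop before $\alpha=\lambda$. So all Ap\'ery points are found.

The number $\tau_i(\alpha)$ counts the $a\in D_i(\alpha)$ with $\alpha_i-e_i<a\leq\alpha_i$, so it costs $e_i$ tests. Each $c$ therefore requires $O^*(\ell)$ tests. \cqd

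\section{Lower Bounds for the Running Time}

In this section $\K=\mathbb C$, the input series are polynomials with integer coefficients, and time is measured in bit operations. Let $L$ be the length of the input, in dense representation, plus $\ell$. Let $M$ be the size of a minimal Standard Basis.

Tests can also be answered by linear algebra over $\mathbb Q$ in $\Ob/t^{pe}\Ob$. A basis of the image of $\cI$ can be chosen greedily among the products of the $h_j$ by monomials of degree less than $p$, and their coefficients have $L^{O(1)}$ bits. Hence Algorithm 1 runs in time $A^2L^{O(1)}\leq L^{O(r)}$. We show that $A$ cannot be replaced by $M$.

Deciding whether a graph with $N$ vertices has a clique of size $q$ is NP-complete. Under the Exponential Time Hypothesis (ETH), it cannot be done in time $\phi(q)N^{o(q)}$ for any computable $\phi$; see \cite{CHKX} and \cite[Theorem 14.21]{Cy}.

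\begin{theorem}\label{hard}
Consider the problem of listing $\Irr(\cM)$ from a parameterization, and that of listing $\Irr(\cI)$ from a parameterization and generators of $\cI$. For each of them:

\noindent{\rm (a)} there is an algorithm with running time $(L+M)^{O(1)}$ if and only if $\mathrm P=\mathrm{NP}$;

\noindent{\rm (b)} under ETH, there is no algorithm with running time $\phi(r)(L+M)^{\chi(r)}$, where $\phi$ and $\chi$ are computable and $\chi(r)=o(r)$;

\noindent{\rm (c)} it is coNP-hard to decide whether the given generators already form a Standard Basis.

\noindent For the second problem, this remains true if the parameterization is a Standard Basis for $\cO$ and the generators of $\cI$ contain the sets $B_i$ of \cite{CH2}.
\end{theorem}

The proof encodes the cliques of a graph as irreducible absolute points. Take a graph with vertices $0,\ldots,N$ and an integer $q$ with $3\leq q\leq N+1$. Put $r=2q$ and $d=Nq$. Let $b_1,\ldots,b_\nu\in\N^r$ be the following vectors:
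\begin{itemize}
\item $a\epsilon_i+(N+1-a)\epsilon_{q+i}$, for $1\leq i\leq q$ and $0\leq a\leq N+1$;
\item $a\epsilon_i+(N-a)\epsilon_{q+i}+a'\epsilon_j+(N-a')\epsilon_{q+j}$, for $1\leq i<j\leq q$ and vertices $a,a'$ that are equal or not adjacent.
\end{itemize}
All of them satisfy $|b_c|<d$. Call $\kappa\in\N^r$ \emph{free} if $|\kappa|=d$ and $\kappa\not\geq b_c$ for all $c$. The first family imposes $\kappa_i+\kappa_{q+i}\leq N$ for all $i\leq q$, and $|\kappa|=d$ forces equality. The second family then says that $\kappa_1,\ldots,\kappa_q$ are distinct and pairwise adjacent. So the free vectors correspond to the ordered cliques of size $q$.

Let $z=(1+t_1,\ldots,r+t_r)$ and let $\cP_j$ be the space of polynomials in $z$ of degree at most $j$. Put $\pi^\kappa=\prod_i(z-i)^{\kappa_i}$, so that $v(\pi^\kappa)=\kappa$. The values of the nonzero elements of $\cP_j$ are the $\kappa\in\N^r$ with $|\kappa|\leq j$. Set
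$$D=10d\nu^2,\qquad w_c=2D^3+cD^2+c^2D\quad(1\leq c\leq\nu),\qquad T=(4d+1)D^3 .$$
We call \emph{blocks} the spaces
\begin{align*}
W_{c,j}&=t^{jw_c}\cP_j&&(1\leq j\leq d),\\
U_{c,j}&=t^{T-jw_c}\pi^{b_c}\cP_{d-|b_c|-j}&&(1\leq j\leq d-|b_c|),\\
U&=t^T\cP_d,
\end{align*}
and we agree that $U_{c,0}=U$ for all $c$. The \emph{range} of a block $t^u\pi^b\cP_j$ is the interval of integers $[u,u+|b|+j]$. It contains all the exponents that occur in the block. Let $F$ be the union of the ranges. Let $S$ be the semigroup, without zero, generated by $F$ and the integers larger than $T+d$.

\begin{lemma}\label{ranges}
Distinct blocks have disjoint ranges. If $a,a'\in S$ and $a+a'\in F$, then, up to exchanging $a$ and $a'$, the integers $a,a',a+a'$ lie in the ranges of three blocks of the form
$$W_{c,j'},\ W_{c,j},\ W_{c,j+j'}\qquad\text{or}\qquad W_{c,j'},\ U_{c,j},\ U_{c,j-j'} .$$
\end{lemma}

\pf Consider a sum of elements of $F$ with total $a\leq T+d$. An element of the range of a block $U_{c,j}$ is at least $T-dw_\nu\geq(2d+\frac45)D^3$, so at most one summand is of this kind. Hence
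$$a=\eta(T-jw_c)+w_{c_1}+\cdots+w_{c_h}+\theta,\qquad\eta\in\{0,1\},\quad 0\leq\theta\leq h+\eta(d-j),$$
and $h\leq2d$ because every $w_{c_l}$ exceeds $2D^3$. Thus $a=\theta+n_1D+n_2D^2+n_3D^3$, where
$$n_1=\sum_lc_l^2-\eta jc^2,\qquad n_2=\sum_lc_l-\eta jc,\qquad n_3=2h+\eta(4d+1-2j).$$
Since $\theta$, $|n_1|$ and $|n_2|$ are less than $D/2$, the integer $a$ determines $n_1,n_2,n_3$. The parity of $n_3$ determines $\eta$.

If $a$ is in the range of $W_{c',j'}$, we compare with $a=j'w_{c'}+\theta'$ and obtain
$$\eta=0,\qquad h=j',\qquad\sum_l(c_l-c')^2=0 .$$
If $a$ is in the range of $U_{c',j'}$, we compare with $a=T-j'w_{c'}+\theta'$ and obtain
$$\eta=1,\qquad j=h+j',\qquad\sum_l(c_l-c)^2+j'(c'-c)^2=0 .$$
For a sum with a single term, these relations show that the ranges are disjoint. For the second assertion, write each of the two given integers as a sum of elements of $F$ and apply the relations to the combined sum. All the weights that occur in it are equal, and the assertion follows. \cqd

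\noindent{\bf Proof of Theorem \ref{hard}:\ \ } Let $J\subset\Ob$ consist of the elements all of whose exponents lie in $S\setminus F$. Define
$$\cM'=J+\sum_{c,j}W_{c,j},\qquad\cI=J+U+\sum_{c,j}U_{c,j},\qquad\cM=\cM'+\cI .$$
By Lemma \ref{ranges}, $\cM$ is the direct sum of $J$ and the blocks, and $J\cM\subseteq J$. The product of two blocks lies in $J$, except in the cases listed in the lemma, where it lies in the third block. Also $t^{T+d+1}\Ob\subseteq J$. So $\cO=\mathbb C+\cM$ and $\cO'=\mathbb C+\cM'$ are local rings of curves with $r$ branches, and $\cI$ is a fractional ideal of $\cO'$. We use $\cO$ for the first problem and the pair $(\cO',\cI)$ for the second.

Consider the sets
\begin{align*}
Z&=\{t_i^a;\ i\in I,\ a\in S\setminus F,\ a\leq2(T+d)+1\},\\
G'&=Z\cup\{t^{w_c}(z-i);\ 1\leq c\leq\nu,\ i\in I\},\\
H&=Z\cup\{t^{T-(d-|b_c|)w_c}\pi^{b_c};\ 1\leq c\leq\nu\}\cup\{t^Tz^j;\ 0\leq j\leq d\}.
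\end{align*}
Then $G'$ and $G=G'\cup H$ are parameterizations of $\cO'$ and $\cO$, and $H$ generates $\cI$. They can be written down in time $N^{O(1)}$, and $L\leq N^{O(1)}$, with exponents independent of $q$.

We determine the absolute points of $\cM$, $\cM'$ and $\cI$. Let $f$ belong to one of these modules, with $v_k(f)=a<\infty$. If $a\notin F$, then $v(t_k^a)\in E_k(v(f))$. If $a$ is in the range of a block, the component of $f$ in that block has its value in $E_k(v(f))$. As $r\geq2$, it follows that the absolute points are:
\begin{itemize}
\item the points $v(t_i^a)$ with $a\in S\setminus F$;
\item the points $u\underline1+b+\kappa$ with $\kappa\in\N^r$ and $|\kappa|=j$, for each block $t^u\pi^b\cP_j$ of the module.
\end{itemize}
A point of the first kind with $a>2(T+d)+1$ is not irreducible, since we can split off the factor $t_i^{T+d+1}$. The points coming from $W_{c,j}$ with $j\geq2$, or from $U_{c,j}$ with $1\leq j<d-|b_c|$, are not irreducible either, since we can split off a factor $t^{w_c}(z-i)$. In particular $G'$ is a Standard Basis for $\cO'$. An element of $\cI$ that vanishes on a branch lies in $J$, so $Z$ contains sets $B_i$ as required in \cite{CH2}.

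There remain the points $\lambda=T\underline1+\kappa$ with $|\kappa|=d$. If $\kappa\geq b_c$ and $j=d-|b_c|$, the factorization
$$t^T\pi^\kappa=\bigl(t^{jw_c}\pi^{\kappa-b_c}\bigr)\bigl(t^{T-jw_c}\pi^{b_c}\bigr)$$
shows that $\lambda$ is not irreducible. Conversely, suppose that $\lambda=v(gf)$ with $g,f\in\cM$. By Lemma \ref{ranges} we may assume that $v_1(g)$ and $v_1(f)$ lie in the ranges of $W_{c,j}$ and $U_{c,j}$, with $j\geq1$. Let $g'$ and $f'$ be their components in these blocks. Then $v(g'f')\in E_1(\lambda)=\{\lambda\}$ and $g'f'\in t^T\pi^{b_c}\cP_{d-|b_c|}$, so $\kappa\geq b_c$. We conclude that
$$\Irr(\cM)\setminus v(G)=\Irr(\cI)\setminus v(H)=\{T\underline1+\kappa;\ \kappa\text{ is free}\}.$$
By Proposition \ref{char}, $G$ (respectively $H$) is a Standard Basis if and only if the graph has no clique of size $q$. This proves (c).

Suppose that an algorithm as in (a) or (b) exists. Run it for the time allowed when $M=\sharp G$. If there is no clique, then $M\leq\sharp G$ and the algorithm stops. If it stops, its output shows whether there is a free vector. So we decide the existence of a clique in time $N^{O(1)}$ in case (a), and in time $\phi'(q)N^{o(q)}$, with $\phi'$ computable, in case (b). This proves (b) and one direction of (a).

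Finally, assume that $\mathrm P=\mathrm{NP}$ and consider an arbitrary input. Whether a point satisfying (\ref{box}) is an Ap\'ery point is decided by tests, as in Proposition \ref{walk}. That it is not irreducible is certified by an Ap\'ery point $\mu$, as in Algorithm 1. Hence membership in $\Irr(\cI)$ is decidable in polynomial time. The question whether given initial coordinates extend to a point of $\Irr(\cI)$ is then in NP, so it is also decidable in polynomial time. Backtracking over the coordinates lists $\Irr(\cI)$ in time $M\cdot L^{O(1)}$. \cqd

\begin{remark}
Two points are not settled here. The curves above have large embedding dimension, and we do not know whether time $(L+M)^{O(1)}$ is possible for fractional ideals of plane curves. We also do not know whether a {\rm minimal} Standard Basis can be found with linear dependence on $\Phi$, as in Proposition \ref{walk}.
\end{remark}

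\section{The Module of K\"ahler Differentials}

Let $\Omega$ be the (universally finite) module of K\"ahler differentials of $\cO$. Let $\varphi^*:\Omega\to\Ob$ be the $\cO$-linear map given by $\varphi^*(dg)=(t_ig_i'(t_i))_{i\in I}$. The set $\Lambda=v(\varphi^*(\Omega))$ is treated in \cite[Section 4]{CH2} for plane curves in characteristic zero. The next result needs neither restriction.

\begin{corollary}
For any algebroid curve, the $\Gamma$-semimodule $\Lambda$ has at most $\Phi$ minimal generators. They can be computed from a parameterization in $O^*((n+\Phi^2)\ell)$ operations.
\end{corollary}

\pf The module $\varphi^*(\Omega)$ is generated by $\varphi^*(dx_1),\ldots,\varphi^*(dx_n)$. It contains $at_i^a$ for all $a\geq\sigma_i$, and one of $\sigma_i$ and $\sigma_i+1$ is nonzero in $\K$. So it is a fractional ideal with $m\leq\sigma+\underline1$, and $m$ is found in $O^*(n\ell)$ operations. Now apply Theorems \ref{bound} and \ref{main}. \cqd

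\begin{example}
Consider the complex curve $Y(Y-X^u)(Y-X^w-aX^{w+1})$ with $1<u<w$. In \cite[Example 20]{CH2}, seven minimal generators of $\Lambda$ are obtained through reductions, some of which have infinitely many steps. Here $e=m=(1,1,1)$ and $\Phi=7$, so this curve attains the bound of Theorem \ref{bound}.

We follow Algorithm 1, writing the values without the translation by $m$. It starts from
$$P(m)=\{(1,1,1),\ (\infty,u,w),\ (\infty,\infty,w+1)\}.$$
Three triples produce the other four points, where $\beta=\inf\{\lambda,\mu+je\}+\epsilon_k$:
$$\begin{array}{ccc|c|l}
\lambda&\mu&k&\beta&\text{new points}\\ \hline
(\infty,u,w)&(1,1,1)&2&(u,u+1,u)&(u,\infty,u),\ (\infty,u+1,\infty)\\
(\infty,u,w)&(1,1,1)&3&(w,u,w+1)&(w,u,\infty)\\
(\infty,u+1,\infty)&(w,u,\infty)&2&(w+1,u+2,\infty)&(w+1,\infty,\infty)
\end{array}$$
At this stage $\cA$ has one point of each type, so by Theorem \ref{bound} no further triple can add a point.
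\end{example}

\begin{thebibliography}{99}

\bibitem{CH1} Carvalho, E. and Hernandes, M. E., {\it The semiring of values of an algebroid curve}. arXiv:1704.04948.

\bibitem{CH2} Carvalho, E. and Hernandes, M. E., {\it Standard Bases for fractional ideals of the local ring of an algebroid curve}. J. Algebra 551 (2020). Statements are numbered as in the arXiv version.

\bibitem{CHKX} Chen, J., Huang, X., Kanj, I. A. and Xia, G., {\it Strong computational lower bounds via parameterized complexity}. J. Comput. System Sci. 72 (2006), 1346--1367.

\bibitem{CG} Cotterill, E. and Garay L\'opez, C., {\it Matroids and semirings attached to toric singularity arrangements}. arXiv:2403.15942.

\bibitem{Cy} Cygan, M. et al., {\it Parameterized Algorithms}. Springer, 2015.

\bibitem{DGM} D'Anna, M., Guerrieri, L. and Micale, V., {\it The Ap\'ery set of a good semigroup}. arXiv:1812.02064.

\bibitem{De} Delgado de la Mata, F., {\it The semigroup of values of a curve singularity with several branches}. Manuscripta Math. 59 (1987), 347--374.

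\bibitem{EM} El Maazouz, Y., {\it The Gaussian entropy map in valued fields}. arXiv:2101.00767.

\bibitem{GMM} Guerrieri, L., Maugeri, N. and Micale, V., {\it Partition of complement of good ideals and Ap\'ery sets}. arXiv:2005.12354.

\bibitem{HH1} Hefez, A. and Hernandes, M. E., {\it Standard bases for local rings of branches and their modules of differentials}. J. Symbolic Comput. 42 (2007), 178--191.

\bibitem{HH2} Hefez, A. and Hernandes, M. E., {\it The analytic classification of plane branches}. Bull. London Math. Soc. 43 (2011), 289--298.

\bibitem{KBEGM} Khachiyan, L., Boros, E., Elbassioni, K., Gurvich, V. and Makino, K., {\it On the complexity of some enumeration problems for matroids}. SIAM J. Discrete Math. 19 (2005), 966--984.

\bibitem{KL} Kinoshita, Y. and Li, B., {\it Power series composition in near-linear time}. FOCS 2024; arXiv:2404.05177.

\bibitem{MZ} Maugeri, N. and Zito, G., {\it Embedding dimension of a good semigroup}. arXiv:1903.02057.

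\bibitem{Mu} Murota, K., {\it Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Pol} Pol, D., {\it On the values of logarithmic residues along curves}. Ann. Inst. Fourier 68 (2018), 725--766.

\end{thebibliography}

\end{document}
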